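# Sharp local limit theorems for kinetic Markov chains with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the local limit theorem of Konakov, Menozzi and Molchanov [KMM, Theorem 4.1]. The diffusion matrix may be Dini continuous, the drift merely bounded and measurable, and the one-step noise degenerate. For Hölder diffusion matrices we determine the exact worst-case rate. We also show that the rate $h^{1/2}$ stated in [KMM] for $C^1$ coefficients is slightly too strong, and we give the correct statement.

## 1. Background and results

### 1.1 What was known

The paper [KMM] studies the process $Z=(X,Y)$ in $\mathbb R^{2d}$ given by
$$dX_t=b(t,Z_t)\,dt+a^{1/2}(t,Z_t)\,dB_t,\qquad dY_t=X_t\,dt, \tag{1}$$
with time-independent, bounded, Lipschitz $C^1$ coefficients.

Its Gaussian bounds (Theorem 2.1) are covered by stronger results. Two-sided bounds for Hölder $a$ and increasingly general drifts are due to Polidoro (1997), Delarue–Menozzi (2010), Chaudru de Raynal–Menozzi–Pesce–Zhang (2023) and Ren–Zhang (2024).

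Its local limit theorem asserts a density error $O(h^{1/2})$ at a fixed time, with a weight containing the factor $1+|x|+|x'|$. The chain must be driven by $2d$-dimensional noise with a $C^4$ density. The best related results I know are these.

* Kozhina (2018) treats (1) with Hölder coefficients and Gaussian innovations. As I recall it, the density rate is $h^{\alpha-1/2-\epsilon}$, for exponents $\alpha>1/2$ in $x$ and $\alpha/2$ in $y$.
* Hao–Lê–Ling (2024) obtain order $1/2$ for singular drifts, with constant $a$ and Gaussian innovations.
* Rey (2024) obtains $h^{1/2-\epsilon}$ in total variation for non-Gaussian schemes under Hörmander's condition, with smooth coefficients.
* For elliptic equations with Hölder coefficients and Gaussian innovations, Konakov–Menozzi (2017) obtain $h^{\alpha/2-o(1)}$, and Frikha (2018) obtains $h^{\alpha/2}$ in dimension one.

This account is from memory, as I could not search the literature. The proofs below use none of these results.

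### 1.2 Setting

The time horizon is $1$; other horizons follow by scaling. Write $z=(x,y)$, $w=(w_x,w_y)$, and
$$\theta_tz=(x,y+tx),\quad D_tz=(t^{1/2}x,t^{3/2}y),\quad \|z\|=|x|+|y|^{1/3},\quad\langle u\rangle=1+|u|,$$
$$W^R_t(z,z')=t^{-2d}\langle D_t^{-1}(z'-\theta_tz)\rangle^{-R}.$$

**(C)** The coefficients are Borel, $a$ is symmetric, and
$$K^{-1}I\le a\le KI,\qquad |b|\le K,\qquad |a(t,z)-a(t,z')|\le K\omega(\|z-z'\|).$$
Here $\omega$ is concave and nondecreasing, with $\omega(0)=0$, $\omega(1)=1$ and $\int_0^1\omega(r)\,dr/r<\infty$.

For $i=1,2$ put
$$\Omega_i(r)=\int_0^1\omega(u)\min\{1,(r/u)^i\}\frac{du}{u}.$$

Let $t_k=kh$, $\gamma\in\mathbb R$ and $\nu\in\{0,1\}$. Set
$$(a_k,b_k)(z)=\frac1h\int_0^h(a,b)(t_k+s,\theta_{\nu s}z)\,ds,\qquad\sigma_k=a_k^{1/2}.$$
The chain starts at $Z_0^h=z$ and follows
$$\begin{aligned}X^h_{k+1}&=X^h_k+hb_k(Z^h_k)+h^{1/2}\sigma_k(Z^h_k)\xi_{k+1},\\ Y^h_{k+1}&=Y^h_k+hX^h_k+\gamma h^2b_k(Z^h_k)+h^{3/2}\sigma_k(Z^h_k)\eta_{k+1}.\end{aligned}$$
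We call $\nu=0$ the *plain* scheme and $\nu=1$ the *averaged* scheme.

**(N)** The vectors $\vartheta_k=(\xi_k,\eta_k)$ are i.i.d. and centred, with $\operatorname{Cov}\xi=I$. They take values in $\mathcal V$, which is either $\mathbb R^{2d}$ or $\{(x,\gamma x):x\in\mathbb R^d\}$. They have a Lipschitz density $q$ on $\mathcal V$ such that, for some integer $M\ge4d$,
$$q(v)+|\nabla q(v)|\le K\langle v\rangle^{-m_0},\qquad m_0=M+2d+6.$$

Put $\ell=2$ if all third moments of $\xi$ vanish, and $\ell=1$ otherwise.

The chain of [KMM] is the plain scheme with $\mathcal V=\mathbb R^{2d}$. The other choice of $\mathcal V$ includes the ordinary Euler scheme ($\gamma=0$), whose one-step law is singular.

Let $p(t,z,\cdot)$ and $p_h(t_n,z,\cdot)$ be the densities of $Z_t$ and $Z_n^h$; their existence for $t>0$ and $n\ge2$ is proved below. Write $W_t=W_t^M$ and
$$\mathcal E_n(z)=\operatorname*{ess\,sup}_{z'}\frac{|p_h-p|(t_n,z,z')}{W_{t_n}(z,z')}.$$
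Constants in $\lesssim$ and $O(\cdot)$ depend only on the data in the hypotheses, and on $R$ when it appears.

### 1.3 Results

**Theorem 1.** Assume (C) and (N). The following hold for all $z$ and all $n\ge2$ with $nh\le1$.

(a) For the averaged scheme,
$$\mathcal E_n(z)\lesssim n^{-\ell/2}+\Omega_\ell(\sqrt h).$$

(b) For the plain scheme,
$$\mathcal E_n(z)\lesssim n^{-\ell/2}+\Omega_\ell(\sqrt h)+\Omega_2\big((h\langle x\rangle)^{1/3}\big).$$

(c) If $a,b$ are also uniformly $\beta$-Hölder in $y$, with $0<\beta\le1$, the last term in (b) can be replaced by $(h\langle x\rangle)^\beta\log(1/h)$.

(d) Suppose $\omega(r)=r$, and $\nabla_z a$ and $b$ are bounded and uniformly $\epsilon$-Hölder in $z$ for some $\epsilon\in(0,1]$. Then $\Omega_\ell(\sqrt h)$ can be replaced by $\sqrt h$ in (a)–(c).

For $\omega(r)=r^\alpha$ and $nh=1$, with any bounded measurable drift, this gives:

| Scheme | Case | Error |
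|---|---|---|
| averaged | $\alpha<1$ or $\ell=2$ | $h^{\alpha/2}$ |
| averaged | $\alpha=\ell=1$ | $h^{1/2}\log(1/h)$ |
| plain | $0<\alpha\le1$ | $(h\langle x\rangle)^{\alpha/3}$ |

All three rates in $h$ are optimal over the class (C).

**Theorem 2.** Let $b=0$, $h=1/n$, and $\omega(r)=r^\alpha$ with $0<\alpha\le1$. In each case below, for every large $n$ there is a smooth time-independent $a$, satisfying (C) with $K$ independent of $n$, for which the stated bound holds. The constant $c>0$ is independent of $n$.

(i) For $d=1$, either scheme, and any noise satisfying (N): $\ \mathcal E_n(0,0)\ge ch^{\alpha/2}$.

(ii) For $d=1$, the plain scheme, and any noise satisfying (N): $\ \mathcal E_n(0,0)+\mathcal E_n(1,0)\ge ch^{\alpha/3}$.

(iii) For $d=2$, $\alpha=1$, either scheme, and a suitable fixed $q\in C_c^\infty(\mathbb R^4)$:
$$\mathcal I_h:=\iint|p_h-p|\big(1,(x,0),(0,y')\big)\,dx\,dy'\ge c\sqrt h\log(1/h).$$
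Moreover, there is a single $f\in C^1_c(\mathbb R^2)$ with $|f|\le1/2$ such that $a^{1/2}=(1+f(x))I$ gives $\limsup_{n\to\infty}\mathcal I_h/\sqrt h=\infty$.

### 1.4 What is new

Under the coefficient assumptions of [KMM], Theorem 1(c) gives, for their chain and at every grid time with $n\ge2$,
$$\mathcal E_n(z)\lesssim n^{-1/2}+\sqrt h\log(1/h)+h\langle x\rangle\log(1/h).$$
The first logarithm disappears if $\ell=2$ or if $\nabla a$ is Hölder. The velocity factor now multiplies $h\log(1/h)$ instead of $\sqrt h$.

We need one derivative of $q$ instead of four. The envelope $\langle v\rangle^{-(4dS'+2d+5)}$ used in their proof gives, for $S'\ge2$, the tail exponent $M=4dS'-1$ instead of their $2S'-2$.

The first logarithm cannot be dropped in general. The last example in Theorem 2(iii) satisfies all hypotheses of [KMM, Theorem 4.1], for every $S'$. For large $S'$ their weight is integrable in $(x,y')$, so that theorem would give $\mathcal I_h=O(\sqrt h)$. It therefore needs an extra hypothesis, such as the one in (d).

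Beyond the later literature, Theorem 1 treats rough multiplicative noise, discontinuous drift and non-Gaussian innovations together. To my knowledge its sharp rates are new for (1) even with Gaussian innovations, as is the resonance rate $h^{\alpha/3}$. I do not treat unbounded drifts or general Hörmander systems.

**Borrowed ideas.**

* Comparing two parametrix identities comes from Konakov–Mammen (2000) and [KMM].
* Lemma 1 follows Bass–Perkins (2009) and Menozzi (2011).
* Changing the freezing point at a critical time appears in Chaudru de Raynal–Honoré–Menozzi (2021).
* Bencheikh–Jourdain (2022) and Jourdain–Menozzi (2024) use forward regularity of densities to handle rough drifts.
* Hao–Lê–Ling evaluate the drift along the free flow.

## 2. Preliminaries

**Moduli.** Put $\kappa(\tau)=\omega(\sqrt\tau)/\tau$ and $\kappa_j=h\kappa(t_j)$. On $(0,1]$, the function $\kappa$ is decreasing, integrable, and at least $\tau^{-1/2}$. For $L\ge1$, concavity gives
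$$\omega(Lr)\le L\omega(r),\qquad\Omega_i(Lr)\le L\Omega_i(r),\qquad\omega(r\wedge1)\le\Omega_2(r)\le\Omega_1(r).$$
Also
$$\int_0^1\kappa(\tau)\min\{1,(r/\sqrt\tau)^i\}\,d\tau=2\Omega_i(r),\qquad\sum_{j\le1/h}\kappa_jj^{-i/2}\le2\Omega_i(\sqrt h). \tag{2}$$
Since $\theta_sD_\tau=D_\tau\theta_{s/\tau}$, for $|s|\le\tau\le1$ we have
$$|a(r,\theta_sw)-a(r,\theta_sw')|\lesssim\omega(\sqrt\tau)\langle D_\tau^{-1}(w-w')\rangle. \tag{3}$$
If $\tau\ge h$, the same bound holds for $a_k(w)-a_k(w')$ and $\sigma_k(w)-\sigma_k(w')$.

**Weights.** For $R\ge4d$ and $t=s+\tau$,
$$\int W_s^R(z,w)W_\tau^R(w,z')\,dw\lesssim W_t^R(z,z'). \tag{4}$$
To see this, let $u_1,u_2,u$ be the normalized arguments of the three weights. Then $u=\theta_{\tau/t}D_{s/t}u_1+D_{\tau/t}u_2$, so
$$\langle u\rangle\le2\sqrt{s/t}\,\langle u_1\rangle+2\sqrt{\tau/t}\,\langle u_2\rangle.$$
Because $R/2\ge2d$, the smaller factor in (4) is at most $4^RW_t^R(z,z')$. Both factors have bounded integrals, which proves (4).

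The same inequality gives, for $\tau\ge2h$,
$$W^R_{\tau-h}(\theta_hw+D_hv,z')\lesssim\langle v\rangle^RW^R_\tau(w,z'). \tag{5}$$
If $e_x=0$ and $|e_y|\le|u_x|+\Lambda$ with $\Lambda\ge1$, the triangle inequality gives
$$(2\Lambda)^{-1}\langle u\rangle\le\langle u+e\rangle\le2\Lambda\langle u\rangle. \tag{6}$$

**Gaussians.** Let $A(\cdot)$ be a measurable path of symmetric matrices between $K^{-1}I$ and $KI$. Equation (1) with $a=A(t)$ and $b=0$ has transition density
$$g^A(s,w;t,z')=\phi_\Gamma(\theta_{s-t}z'-w),\qquad \Gamma=\int_s^t\begin{pmatrix}A(r)&(s-r)A(r)\\(s-r)A(r)&(s-r)^2A(r)\end{pmatrix}dr,$$
where $\phi_\Gamma$ is the centred normal density with covariance $\Gamma$.

If $t-s\in[\tau/2,2\tau]$, then $D_\tau^{-1}\Gamma D_\tau^{-1}$ lies in a fixed compact convex set of positive definite matrices. Write $|\Gamma|_\tau=|D_\tau^{-1}\Gamma D_\tau^{-1}|$. For two such covariances and every $R$, scaling and the mean value theorem give
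$$|\nabla_x^i\nabla_y^l\phi_\Gamma(D_\tau u)|\lesssim\tau^{-2d-(i+3l)/2}\langle u\rangle^{-R}, \tag{7}$$
$$|\nabla^i_x\phi_{\Gamma'}(D_\tau(u+e))-\nabla_x^i\phi_\Gamma(D_\tau u)|\lesssim\tau^{-2d-i/2}\big(|\Gamma'-\Gamma|_\tau+|e|\big)\sup_{0\le\lambda\le1}\langle u+\lambda e\rangle^{-R}. \tag{8}$$

By the formula for $\Gamma$, each of the following operations changes it by $O(\delta/\tau)$ in $|\cdot|_\tau$:

* moving an endpoint by $\delta$;
* changing $A$ on a set of measure $\delta$;
* replacing $A$ by its averages over cells of length $\delta$.

A uniform change of $A$ by $\delta$ changes $\Gamma$ by $O(\delta)$. We use these facts whenever we apply (8).

## 3. The diffusion

For a terminal point $(t,z')$, often omitted from the notation, define
$$\mathcal H^A(s,w)=\Big[\tfrac12(a(s,w)-A(s)):\nabla_x^2+b(s,w)\cdot\nabla_x\Big]g^A(s,w).$$
The *canonical path* is $A(s)=a(s,\theta_{s-t}z')$. Denote its kernels by $g^*$ and $\mathcal H^*$. By (3) and (7), for every $R$,
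$$g^*(s,w)\lesssim W^R_{t-s}(w,z'),\qquad|\mathcal H^*(s,w)|\lesssim\kappa(t-s)W^R_{t-s}(w,z'). \tag{9}$$

**Lemma 1.** Equation (1) has a weak solution. For all weak solutions, $Z_t$ has the same density $p$, and $p(t,z,z')\lesssim W^R_t(z,z')$ for every $R$. If $A$ agrees with the canonical path near $t$, then
$$p(t,z,z')=g^A(0,z)+\int_0^t\mathbb E\,\mathcal H^A(s,Z_s)\,ds. \tag{10}$$

*Proof.* Existence follows from Skorokhod's theorem for $b=0$ and Girsanov's theorem. Itô's formula gives, for $t'<t$ and any $A$,
$$\mathbb E\,g^A(t',Z_{t'})=g^A(0,z)+\int_0^{t'}\mathbb E\,\mathcal H^A(s,Z_s)\,ds. \tag{11}$$

By (3) and (8), $g^*(t-\delta,w;t,z')$ is within $O(\omega(\sqrt\delta)W_\delta(w,z'))$ of the Gaussian kernel with path $a(s,\theta_{s-t+\delta}w)$. That path does not depend on $z'$. Hence, for $f\in C_c$,
$$\int g^*(t-\delta,w;t,z')f(z')\,dz'\to f(w)\qquad(\delta\downarrow0),$$
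boundedly and locally uniformly in $w$.

Take the canonical path in (11), integrate against $f(z')$, and let $t'\uparrow t$. The laws of $Z_t$ then solve the Volterra equation (10), with kernel $\mathcal H^*$, as an identity of measures.

By (4) and (9), the $r$-th term of its Neumann series is at most
$$C^{r+1}e^\lambda\Big(\int_0^1e^{-\lambda s}\kappa(s)\,ds\Big)^rW^R_t(z,z')$$
for any $\lambda>0$. For large $\lambda$ the series converges geometrically, and the iteration remainder tends to zero in total variation. Define $p$ to be the sum. It is the density of $Z_t$ and satisfies the canonical form of (10) at every point.

Finally, if $A$ is canonical on $[t',t]$, then $g^A=g^*$ there. So (11) shows that the right side of (10) is unchanged. ∎

Combining the bound on $p$ with (4), for every $R$ and $0\le s<t$,
$$\mathbb E\big[\langle X_s-x\rangle^RW_{t-s}(Z_s,z')\big]\lesssim W_t(z,z'). \tag{12}$$

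**Lemma 2.** Let $t'\le1$, $0\le t'-t\le r^2\le t$, and $w'=\theta_{t'-t}w+e$ with $\|e\|\le r$. Then
$$|p(t',z,w')-p(t,z,w)|\lesssim\big((r/\sqrt t)^i+\Omega_i(r)\big)W_t^R(z,w)$$
with $i=1$. If $e_x=0$, this holds with $i=2$. In particular, $p(t,z,\cdot)$ is continuous.

*Proof.* For $(t,w)$, use (10) with its canonical path $A$. For $(t',w')$, use the path that equals $A$ before $t-r^2$ and is canonical for $(t',w')$ afterwards. The weights at the two terminal points are comparable. By (9), (4) and (2), times after $t-r^2$ contribute $O(\Omega_i(r)W^R_t)$.

Now let $\tau=t-s\ge r^2$. The two differential operators in $\mathcal H$ have identical coefficients. The normalized covariances differ by $O(r^2/\tau)$. The normalized arguments differ by $D_\tau^{-1}\theta_{s-t'}e=O((r/\sqrt\tau)^i)$.

By (8), the two kernels therefore differ by $O(\kappa(\tau)(r/\sqrt\tau)^iW^R_\tau)$, and the leading terms differ by $O((r/\sqrt t)^iW_t^R)$. Apply (4) and (2). ∎

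As a by-product, the known two-sided bounds extend from Hölder to Dini coefficients. The proof is the chaining argument of Polidoro and Delarue–Menozzi, and the result is not used later.

**Proposition.** Under (C), with $u=D_t^{-1}(z'-\theta_tz)$,
$$C^{-1}t^{-2d}e^{-C|u|^2}\le p(t,z,z')\le Ct^{-2d}e^{-|u|^2/C}.$$

*Proof.* In (9) one may replace $W^R$ by $g^{cI}$ with $c$ large. This kernel satisfies the Chapman–Kolmogorov equation, so the series gives the upper bound.

Lemma 1 applies from any initial time, so the martingale problem is well posed and $Z$ is Markov. By (9) and (10), for small $\tau$ the transition density over time $\tau$ is at least $c\tau^{-2d}$ whenever $|D_\tau^{-1}(w'-\theta_\tau w)|\le4$.

Join $z$ to $z'$ by $\varphi=(\dot P,P)$ with $P$ cubic, so that $|\ddot P|\lesssim|u|/\sqrt t$. Take $N=\lceil C\langle u\rangle^2\rceil$ and $\tau=t/N$. Then $|D_\tau^{-1}(\varphi_{s+\tau}-\theta_\tau\varphi_s)|\le1$. Integrating over the cells $\varphi_{i\tau}+D_\tau\{|v|\le1\}$ gives $p\ge c^N\tau^{-2d}$. ∎

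## 4. The chain

Fix $t=t_n$ and $z'$. For $k<n$ write
$$j=n-k,\quad\tau=t_j,\quad\zeta_k=\theta_{-\tau}z',\quad A_k=a_k(\zeta_k),\quad u=D_\tau^{-1}(\zeta_k-w).$$
Thus $W^R_\tau(w,z')\asymp\tau^{-2d}\langle u\rangle^{-R}$. Let $\bar A$ be the step function with values $A_k$, and put $g_k(w)=g^{\bar A}(t_k,w)$.

Let $d\times d$ matrices act on both components of $\mathbb R^{2d}$. The chain is then
$$Z^h_{k+1}=\theta_hZ_k^h+D_hV_k,\qquad V_k=\sigma_k(Z^h_k)\vartheta_{k+1}+\sqrt h\,(b_k,\gamma b_k)(Z_k^h)\in\mathcal V.$$
The *frozen chain* uses $\tilde V_k=A_k^{1/2}\vartheta_{k+1}$ instead of $V_k$. Let $\pi_k(w)$ and $\tilde\pi_k(w)$ be the densities at $z'$, at step $n$, of the two chains started from $w$ at step $k$.

**Lemma 3.** For each fixed $j\ge2$ these densities exist and, with constants depending on $j$,
$$\pi_k(w)\lesssim W_\tau(w,z'),\qquad|\pi_k-\tilde\pi_k|(w)\lesssim\omega(\sqrt h)W_\tau(w,z').$$

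*Proof.* We have $Z_n^h=\theta_\tau w+D_h\Pi V$, where $\Pi v=\sum_{i=k}^{n-1}\theta_{n-1-i}v_i$.

If $\mathcal V=\mathbb R^{2d}$, the equation $\Pi v=\bar u$ determines any one of the $v_i$ in terms of the others. In the degenerate case it determines any two, since $\theta_l(x,\gamma x)=(x,(\gamma+l)x)$. So the density of $\Pi V$ is a constant times the integral of the density of $V$ over the fibre $\{\Pi v=\bar u\}$. For the frozen chain this version is continuous in $\bar u$, by dominated convergence.

On the fibre, some $|v_i|$ is at least $c|\bar u|$. Including that $v_i$ among the variables solved for, we get, for $r>2d$,
$$\int_{\Pi v=\bar u}\prod_i\langle v_i\rangle^{-r}\lesssim\langle\bar u\rangle^{-r}. \tag{13}$$

The density of $V$ is the product over $i$ of
$$(\det\sigma_i)^{-\dim\mathcal V/d}\,q\big(\sigma_i^{-1}(v_i-\sqrt h(b_i,\gamma b_i))\big),$$
with coefficients evaluated at the state $z_i$ determined by $v$. It is $O(\prod_i\langle v_i\rangle^{-m_0})$.

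On the fibre ending at $z'$ we have $\langle D_h^{-1}(z_i-\zeta_i)\rangle\lesssim\prod_l\langle v_l\rangle$. By (3) and (N), the densities of $V$ and $\tilde V$ differ there by $O(\omega(\sqrt h)\prod_i\langle v_i\rangle^{2-m_0})$. Now apply (13). ∎

By the Markov property, $Z_n^h$ has a density for every $n\ge2$.

**Lemma 4.** There is a constant $J\ge2$ such that, for $j\ge J$ and $i+l\le4$,
$$|\nabla_x^i\nabla_y^l(\tilde\pi_k-g_k)(w)|\lesssim j^{-\ell/2}\tau^{-(i+3l)/2}W_\tau^{M+2}(w,z').$$

*Proof.* The frozen endpoint is $\theta_\tau w+D_\tau j^{-1/2}\sum_{i=1}^jU_i$, with independent summands
$$U_i\overset{\rm law}=A_{k+i-1}^{1/2}\Big(\xi,\ \frac{j-i}j\xi+\frac\eta j\Big).$$
Replacing $\vartheta$ by $(B_1,\int_0^1B_s\,ds)$ produces exactly the density $g_k$. Let $\chi_i$ and $\chi_i^0$ be the characteristic functions of $U_i/\sqrt j$ in the two cases.

Both versions of $U_i$ are centred and have bounded moments up to order $M+5$. Their moments of orders $2,\dots,1+\ell$ agree up to $O(1/j)$. Taylor's formula gives
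$$|\nabla^r\chi_i|+|\nabla^r\chi_i^0|\lesssim\frac{\langle\lambda\rangle}j\quad(1\le r\le M+2),$$
$$|\nabla^r(\chi_i-\chi_i^0)|\lesssim\frac{\langle\lambda\rangle^4}{j^{1+\ell/2}}\quad(0\le r\le M+2).$$

On $\mathcal V$ we have $|\hat q(\lambda)|\le(1+c|\lambda|^2)^{-1/2}$. This follows near $0$ from the nondegenerate covariance, near infinity from $\nabla q\in L^1$, and in between from $|\hat q|<1$. The Gaussian pair satisfies the same bound. Hence
$$|\chi_i(\lambda)|,\ |\chi_i^0(\lambda)|\le\big(1+c|\lambda_x+s_i\lambda_y|^2/j\big)^{-1/2},\qquad s_i=(j-i+\gamma)/j.$$

The set of $s\in[-1,2]$ with $|\lambda_x+s\lambda_y|<|\lambda|/32$ has diameter at most $1/4$, because if it is nonempty then $|\lambda_y|\ge|\lambda|/4$. For large $j$, at most $j/4+1$ of the $s_i$ therefore satisfy this inequality.

Consider a product with one factor $\chi_i$ or $\chi_i^0$ for each index, omitting at most $M+3$ indices. For $j\ge J$, with $J$ large, its modulus is at most
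$$(1+c|\lambda|^2/j)^{-j/4}\le(1+c|\lambda|^2/J)^{-J/4}.$$

Write $\prod\chi_i-\prod\chi_i^0$ as a telescoping sum of $j$ terms, and differentiate at most $M+2$ times. In each term there are $O(j^r)$ ways to differentiate exactly $r$ factors other than $\chi_i-\chi_i^0$. Those factors contribute $O((\langle\lambda\rangle/j)^r)$. So all these derivatives are
$$O\big(j^{-\ell/2}\langle\lambda\rangle^{M+6}(1+c|\lambda|^2/J)^{-J/4}\big).$$
Fix $J$ so large that this is integrable against $\langle\lambda\rangle^4$. Fourier inversion and rescaling finish the proof. ∎

For $n\ge J+2$, define $H_{n-J}=\pi_{n-J}-\tilde\pi_{n-J}$ and
$$H_k(w)=\mathbb E[\tilde\pi_{k+1}(Z^h_{k+1})\mid Z_k^h=w]-\tilde\pi_k(w),\qquad k<n-J.$$
Telescoping gives, for almost every $z'$,
$$p_h(t,z,z')=\tilde\pi_0(z)+\sum_{k=0}^{n-J}\mathbb E\,H_k(Z_k^h). \tag{14}$$

Let $c_k(w)=\mathbb E(\sigma_k(w)\xi)^{\otimes3}$, which vanishes if $\ell=2$. Define
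$$\mathcal L_{k,w}=\tfrac12(a_k(w)-A_k):\nabla_x^2+b_k(w)\cdot\nabla_x,\qquad\mathcal K_k(w)=(\mathcal L_{k,w}g_k)(w),$$
$$S_k(w)=h\big(\mathcal L_{k,w}(\tilde\pi_{k+1}-g_{k+1})\big)(\theta_hw)+\tfrac16h^{3/2}\big(c_k(w)-c_k(\zeta_k)\big):(\nabla_x^3\tilde\pi_{k+1})(\theta_hw).$$

**Lemma 5.** For $k<n-J$, with $W_\tau=W_\tau(w,z')$,
$$h|\mathcal K_k|\lesssim\kappa_jW_\tau,\qquad|S_k|\lesssim\kappa_jj^{-\ell/2}W_\tau,\qquad|H_k-h\mathcal K_k-S_k|\lesssim\kappa_jj^{-1}W_\tau.$$

*Proof.* The first two bounds follow from (3), (7) and Lemma 4. For the third, note that $\kappa_jj^{-1}=\omega(\sqrt\tau)j^{-2}$.

Put $F(v)=\tilde\pi_{k+1}(\theta_hw+D_hv)$. Given $Z_k^h=w$, we have $H_k(w)=\mathbb E[F(V_k)-F(\tilde V_k)]$. Lemma 4, (7) and (5) give
$$|\nabla_x^i\nabla_y^lF(v)|\lesssim j^{-(i+3l)/2}\langle v\rangle^{M+1}W_\tau^{M+1},\qquad i+l\le4.$$
Also $|V_k|+|\tilde V_k|\lesssim\langle\vartheta\rangle$ and $|V_k-\tilde V_k|\lesssim\omega(\sqrt\tau)\langle u\rangle\langle\vartheta\rangle$.

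Expand $F$ at $0$ to degree three. Each of the following contributes $O(\omega(\sqrt\tau)j^{-2}W_\tau)$ to $H_k$.

* The remainder. Its gradient is $O(j^{-2}\langle v\rangle^{M+4}W^{M+1}_\tau)$, and $\mathbb E\langle\vartheta\rangle^{M+5}<\infty$.
* Monomials of degree two or three containing a $y$ variable. Their coefficients are $O(j^{-2}W_\tau^{M+1})$.
* The linear term in $y$, and the terms containing $b_k$ in the second and third moments of the $x$ component. These have size $\sqrt h\,j^{-3/2}W_\tau$ or $hj^{-1}W_\tau$, both at most $\sqrt\tau\,j^{-2}W_\tau$.

What remains is exactly $S_k(w)+h(\mathcal L_{k,w}g_{k+1})(\theta_hw)$. The last term differs from $h\mathcal K_k(w)$ by $O(\kappa_jj^{-1}W_\tau)$, by (6) and (8) with $e=(0,u_x/j)$. ∎

## 5. Proof of Theorem 1

Fix $z$. Write $\mathcal E_n=\mathcal E_n(z)$ and $W=W_t(z,z')$. For $2\le n\le J+1$, Lemmas 1 and 3 give $\mathcal E_n\lesssim1$. For $n\ge J+2$ we compare both densities with
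$$\mathcal M^\nu=g_0(z)+h\sum_{k<n-J}\mathbb E\,\mathcal K_k(Z_{t_k}).$$

### Step 1. The chain and $\mathcal M^\nu$

By Lemmas 3 and 5, $|H_k|\lesssim\kappa_{n-k}W_\tau$ for all $k\le n-J$. In (14), replace $Z_k^h$ by $Z_{t_k}$. The cost is zero for $k=0$. It is $O(\omega(\sqrt h)W)$ for $k=1$, by (5) and (12). It is $O(\kappa_{n-k}\mathcal E_kW)$ for $k\ge2$, by (4).

Lemmas 3–5, together with (12) and (2), now give
$$|p_h-\mathcal M^\nu|\lesssim\Big(n^{-\ell/2}+\Omega_2(\sqrt h)+\sum_{k=2}^{n-1}\kappa_{n-k}\mathcal E_k\Big)W+\sum_{k<n-J}|\mathbb E\,S_k(Z_{t_k})|. \tag{15}$$
By the same estimates, the last sum is $O(\Omega_\ell(\sqrt h)W)$.

### Step 2. The diffusion and $\mathcal M^\nu$

Let $\rho=\sqrt h$ if $\nu=1$, and $\rho=(h\langle x\rangle)^{1/3}$ if $\nu=0$. We claim
$$|p-\mathcal M^\nu|\lesssim\big(n^{-1}+\Omega_2(\rho)\big)W. \tag{16}$$
With $\Lambda=\Lambda(w)=\langle w_x-x\rangle$, we have
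$$h\le\rho^2,\qquad(1-\nu)h|w_x|\le\rho^3\Lambda.$$

Let $k_0=(n-J-\lceil\rho^2/h\rceil)_+$. Apply (10) with the path $A$ that is canonical on $[t_{k_0},t]$ and satisfies
$$A(t_k+s)=a(t_k+s,\theta_{\nu s}\zeta_k)\qquad(k<k_0,\ 0\le s<h).$$
For $k<k_0$, the average of $A$ over $[t_k,t_{k+1}]$ is $A_k$.

*Leading terms.* If $\nu=1$, the cell averages of $A$ equal $A_k$ for every $k$. If $\nu=0$, they differ from $A_k$ by at most
$$C\min\{1,\omega((h|x'|)^{1/3})\}\lesssim\Omega_2(\rho)\langle x'-x\rangle.$$
So (8) gives $|g^A(0,z)-g_0(z)|\lesssim(n^{-1}+\Omega_2(\rho))W$.

*Late times.* Since $t-t_{k_0}\lesssim\rho^2$, times after $t_{k_0}$ contribute $O(\Omega_2(\rho)W)$ to each of $p$ and $\mathcal M^\nu$. This follows from (9), Lemma 5, (12) and (2).

*Other times.* Let $k<k_0$ and $0\le s<h$. Then $\rho^2+2h\le\tau\le1$. Define
$$\mathcal K_{k,s}(w)=\Big[\tfrac12\big(a(t_k+s,\theta_{\nu s}w)-A(t_k+s)\big):\nabla_x^2+b(t_k+s,\theta_{\nu s}w)\cdot\nabla_x\Big]g_k(w).$$
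Then $\int_0^h\mathcal K_{k,s}\,ds=h\mathcal K_k$, and $|\mathcal K_{k,s}|\lesssim\kappa(\tau)W_\tau$ by (3).

The kernel $\mathcal H^A(t_k+s,\theta_{\nu s}w)$ has exactly the same coefficients as $\mathcal K_{k,s}(w)$. This is why no continuity of $b$ is needed. Its normalized covariance differs from that of $g_k$ by $O(\rho^2/\tau)$. Its Gaussian is evaluated at $\theta_s\zeta_k-\theta_{\nu s}w=D_\tau(u+e)$, where $e_x=0$ and
$$|e_y|=\tau^{-3/2}|s(x'-w_x)+(1-\nu)sw_x|\le\frac{\rho^2}\tau(|u_x|+\Lambda).$$
By (6) and (8),
$$|\mathcal H^A(t_k+s,\theta_{\nu s}w)-\mathcal K_{k,s}(w)|\lesssim\kappa(\tau)\frac{\rho^2}\tau\Lambda^{M+3}W_\tau(w,z'). \tag{17}$$

Put $\hat Z=\theta_{-\nu s}Z_{t_k+s}$. By (6), $W_\tau(w,z')\lesssim\Lambda^MW_{\tau-s}(\theta_{\nu s}w,z')$. Hence (12) gives, for every $R$,
$$\mathbb E\big[\Lambda(\hat Z)^RW_\tau(\hat Z,z')\big]\lesssim W. \tag{18}$$

If $t_k\ge\rho^2$, the densities of $\hat Z$ and $Z_{t_k}$ satisfy
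$$|p(t_k+s,z,\theta_{\nu s}w)-p(t_k,z,w)|\lesssim\Big(\frac{\rho^2}{t_k}+\Omega_2(\rho)\Big)W_{t_k}(z,w). \tag{19}$$
When $\rho^2\Lambda^2\le t_k$, this is Lemma 2 with $r=\rho\Lambda$, $i=2$ and $R=M+2$. Otherwise $1\le\Lambda^2\rho^2/t_k$, and it suffices that both densities are $O(W_{t_k}^{M+2}(z,w))$. That follows from Lemma 1 and (6), applied with constant $1$ in place of $\Lambda$, because
$$\theta_{\nu s}w-\theta_{t_k+s}z=w-\theta_{t_k}z+\big(0,\ \nu s(w_x-x)-(1-\nu)sx\big)$$
and $(1-\nu)s|x|\le t_k^{3/2}$.

Combine (17)–(19) with (4). When $t_k<\rho^2$, bound the two expectations of $\mathcal K_{k,s}$ separately by (18) and (12). We obtain
$$\Big|\int_{t_k}^{t_{k+1}}\mathbb E\,\mathcal H^A(s,Z_s)\,ds-h\,\mathbb E\,\mathcal K_k(Z_{t_k})\Big|\lesssim\kappa_{n-k}\Big(\frac{\rho^2}\tau+\Omega_2(\rho)+\min\Big\{1,\frac{\rho^2}{t_k}\Big\}\Big)W.$$

Sum over $k<k_0$. The first two terms give $O(\Omega_2(\rho)W)$ by (2). For the third, use
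$$\kappa(\tau)\le\frac{\omega(\rho)}{\rho\sqrt\tau},\qquad\min\{1,\rho^2/t_k\}\le\frac{2\rho}{\sqrt{t_{k+1}}}.$$
Its sum is at most $2\omega(\rho)W\sum_k((n-k)(k+1))^{-1/2}\lesssim\Omega_2(\rho)W$. This proves (16).

### Step 3. Gronwall's argument

Put $\Xi=\Omega_\ell(\sqrt h)+\Omega_2(\rho)$. By (15) and (16), for all $n\ge2$,
$$\mathcal E_n\le C_0n^{-\ell/2}+C\Xi+C\sum_{k=2}^{n-1}\kappa_{n-k}\mathcal E_k.$$
In particular every $\mathcal E_n$ is finite. Since $\kappa_j\le\omega(\sqrt h)j^{-1/2}$, we have $\sum_k\kappa_{n-k}k^{-1/2}\lesssim\omega(\sqrt h)\le\Xi$. Thus $\mathcal E_n'=(\mathcal E_n-C_0n^{-\ell/2})_+$ satisfies
$$\mathcal E_n'\le C\Xi+C\sum_{k=2}^{n-1}\kappa_{n-k}\mathcal E_k'.$$
Choose $\lambda$ with $C\int_0^1e^{-\lambda s}\kappa(s)\,ds\le1/2$. Then $\max_ne^{-\lambda t_n}\mathcal E'_n\le2C\Xi$. This proves (a) and (b).

### Step 4. Part (c)

Put $\delta=(h\langle x\rangle)^\beta$. The coefficients of the two schemes differ at $w$ by $O(\delta\Lambda(w))$. Their frozen matrices differ by $O(\delta\langle x'-x\rangle)$, and $\langle x'-x\rangle\le\Lambda(w)\langle u\rangle$.

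By (7) and (8), the two versions of $\mathcal K_k$ differ by $O(\delta\tau^{-1}\Lambda W_\tau)$. The two versions of $g_0(z)$ differ by $O(\delta W)$. Then (12) gives
$$|\mathcal M^0-\mathcal M^1|\lesssim\delta\log(1/h)\,W.$$
Use (15) with $\nu=0$ and (16) with $\nu=1$, and repeat Step 3.

### Step 5. Part (d)

Here $\Omega_2(\sqrt h)\le2\sqrt h$, so it suffices to bound the last sum in (15) by $C\sqrt h\,W$.

In $S_k$, replace $a_k(w)-A_k$ and $c_k(w)-c_k(\zeta_k)$ by their linear parts in $w_x-x'$. Each error is $O(\tau^{(1+\epsilon)/2}\langle u\rangle^2)$. Also replace $b_k(w)$ by $b_k(\zeta_k)$, with error $O(\tau^{\epsilon/2}\langle u\rangle)$. Call the result $S^0_k$. Lemma 4 gives
$$|S_k-S_k^0|\lesssim\sqrt h\,j^{-1}\tau^{\epsilon/2}W_\tau,\qquad|S_k^0|\lesssim\sqrt h\,j^{-1}W_\tau^{M+1}.$$

Moreover $\int S_k^0(w)\,dw=0$. Indeed, after the substitution $w\mapsto\theta_hw$, each term is a polynomial in $w_x$ times an $x$-derivative whose order exceeds the degree of the polynomial.

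For $\tau\le t/2$ we have
$$|p(t_k,z,w)-p(t_k,z,\zeta_k)|\lesssim(\tau/t)^{1/4}\langle u\rangle\big(W_{t_k}(z,w)+W\big).$$
If $\|w-\zeta_k\|^2\le t_k$, this follows from Lemma 2 and $\Omega_1(r)\lesssim\sqrt r$. Otherwise it follows from the upper bound on $p$.

Using the zero integral and (4), we get
$$|\mathbb E\,S_k(Z_{t_k})|\lesssim\sqrt h\,j^{-1}\big((j/n)^{1/4}+(jh)^{\epsilon/2}\big)W.$$
For $\tau>t/2$ this bound is immediate from Lemma 5. Its sum over $j\le n$ is $O(\sqrt h\,W)$. ∎

## 6. Proof of Theorem 2

### (i) The rate $h^{\alpha/2}$

Let $\psi(r)=\mathbb Ee^{ir\xi}$. By (N) and the Riemann–Lebesgue lemma, $\psi(r)\to0$ and $r\psi'(r)\to0$ as $r\to\infty$. Fix $L$ with $|\psi(L)|\le1/2$ and $L\sup_{r\ge L/2}|\psi'(r)|\le1/10$. Take
$$a=1+\delta\cos\mu x,\qquad\mu=L\sqrt n,\qquad\delta=\mu^{-\alpha}.$$
Condition (C) holds uniformly for large $n$.

For the chain,
$$\mathbb Ee^{i\mu X^h_{k+1}}=\mathbb E\Big[e^{i\mu X_k^h}\psi\Big(L\sqrt{a(X_k^h)}\Big)\Big].$$
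Since $|\psi(L\sqrt a)-\psi(L)|\le\delta/10$, iteration gives $|\mathbb Ee^{i\mu X_n^h}|\le2^{-n}+\delta/5$.

For the diffusion, let $f_r(t)=\mathbb E\cos(r\mu X_t)$. Itô's formula gives
$$|f_2(t)|\le e^{-2\mu^2t}+\delta,\qquad f_1'=-\tfrac{\mu^2}2\big(f_1+\tfrac\delta2+\tfrac\delta2f_2\big).$$
Hence $f_1(1)=-\delta/2+o(\delta)$. The two densities are therefore at $L^1$ distance at least $\delta/4$ for large $n$. Since $W_1$ is integrable, (i) follows.

### (ii) Resonance in the plain scheme

Take
$$a=1+\delta\cos(\mu x+\lambda y),\qquad\lambda=2\pi n,\quad\mu=2\pi\lfloor n^{1/3}\rfloor,\quad\delta=\mu^{-\alpha}.$$
Then $|a(w)-a(w')|\lesssim\delta\min\{1,\mu\|w-w'\|\}$, so (C) holds uniformly.

Since $a(x+1,y+t_k)=a(x,y)$, adding $(1,t_k)$ to the chain started at $(0,0)$ gives the chain started at $(1,0)$. We show that the diffusion lacks this symmetry. Put $P_v=p(1,(v,0),(v,v))$ for $v=0,1$. As $p$ is continuous and $W_1\le1$, it suffices to prove $|P_1-P_0|\ge c\delta$.

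Write $\tau=1-s$. Subtracting $(v,vs)$ from $Z_s$ shows that $P_v$ is the density from $0$ to $0$ for the coefficient
$$a_v(s,w)=1+\delta\cos(\mu w_x+\lambda w_y-\lambda v\tau).$$
Let $g$ be the Gaussian kernel with $A=1$. Put $G(z')=g(0,0;1,z')$ and $\mathcal D=\partial_{x'}+\tau\partial_{y'}$.

Here $|\mathcal H^*|\lesssim\delta\min\{1,\mu\sqrt r\}r^{-1}W_r$ at time lag $r$. So (10) gives $|p-g|\lesssim\delta\log\mu\cdot W$. Inside the integral in (10) we may therefore replace both $p$ and $g^*$ by $g$, at cost $O(\delta^2\log^2\mu)$.

Taylor expansion in the covariance gives
$$g^*(0,0;1,0)=G(0)+\tfrac12\int_0^1(a_v(s,0)-1)\,\mathcal D^2G(0)\,ds+O(\delta^2).$$
Since $\partial^2_{w_x}g(s,w;1,z')=\mathcal D^2g(s,w;1,z')$, the terms containing $a_v(s,0)$ cancel. Thus
$$P_v=G(0)+\frac\delta2\operatorname{Re}\int_0^1e^{-i\lambda v\tau}I(\tau)\,d\tau+o(\delta),$$
$$I(\tau)=\mathcal D^2\!\int g(0,0;s,w)\,e^{i(\mu w_x+\lambda w_y)}\,g(s,w;1,z')\,dw\,\Big|_{z'=0}.$$

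The inner integral equals $G(z')e^{im(z')-V/2}$. Here $m$, which is linear, and $V$ are the conditional mean and variance of $\mu B_s+\lambda\int_0^sB$ given $(B_1,\int_0^1B)=z'$. Gaussian conditioning gives
$$\mathcal Dm=\mu s(3s-2+6\tau^2)+2\lambda s^2\tau^2,$$
$$V=\mu^2s\tau(1-3s\tau)+\mu\lambda s^2\tau^2(\tau-s)+\tfrac13\lambda^2s^3\tau^3\ \ge\ \tfrac14\mu^2s\tau.$$
The inequality follows by minimizing over $\lambda$. Since $\nabla G(0)=0$,
$$I=e^{-V/2}\big[\mathcal D^2G(0)-G(0)(\mathcal Dm)^2\big].$$

The first term has $L^1$ norm $O(\mu^{-2})$. The second has $L^1$ norm $O(\mu^{-4})$ on $\{s\le1/2\}$.

On $\{\tau\le1/2\}$, substitute $\tau=r/\mu^2$ and note that $\lambda/\mu^3\to c_0=(2\pi)^{-2}$. Then
$$\mu^{-2}(\mathcal Dm)^2e^{-V/2}\longrightarrow\Phi(r)=\exp\big(-\tfrac12(r-c_0r^2+c_0^2r^3/3)\big).$$
The convergence is dominated by $C(1+r)^4e^{-r/16}$, so it holds in $L^1(0,\infty)$.

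For $v=1$ the phase is $e^{-ir\lambda/\mu^2}$, and $\lambda/\mu^2\to\infty$. The Riemann–Lebesgue lemma gives $P_1=G(0)+o(\delta)$. For $v=0$,
$$P_0=G(0)-\frac\delta2G(0)\int_0^\infty\Phi(r)\,dr+o(\delta).$$
This proves (ii).

### (iii) The logarithm

Let $\xi$ have two independent standardized components with $C_c^\infty$ densities. Let the first have third moment $c_3\ne0$, and let the second be symmetric. Put $\eta=c'\xi+c''\xi'$, where $\xi'$ is an independent copy of $\xi$ and $c''\ne0$. These constants can be chosen to give the covariance (A1) of [KMM].

Let $F\in C_c^\infty(\mathbb R^2)$ be such that $f=\Delta F$ has $\|f\|_{C^1}\le1/2$. Set
$$\sigma=1+f,\qquad a=\sigma^2I,\qquad m=\sigma^{-2},\qquad U=\tfrac{c_3}3\partial_1^3F,\qquad N=2+\|F\|_{C^7}.$$
The two schemes coincide. The process $X$ is a time-changed Brownian motion with invariant measure $m\,dx$.

Let $Q$ be the one-step operator of $X^h$ acting on densities. All densities here are continuous, so invariance of $m$ gives
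$$|Q^nm(0)-m(0)|\le4\,\mathcal I_h. \tag{20}$$
This inequality also holds when $f$ is only $C^1$.

For small $h$, the map $\Psi(x)=x+\sqrt h\,\sigma(x)\xi$ is a diffeomorphism with Jacobian bounded below, and $Q\varphi=\mathbb E[(\varphi/\det\nabla\Psi)\circ\Psi^{-1}]$. Expand in $\sqrt h$, identifying the coefficients by integration against test functions:
$$Q\varphi=\varphi+\tfrac h2\Delta(\sigma^2\varphi)-\tfrac{c_3}6h^{3/2}\partial_1^3(\sigma^3\varphi)+O(h^2).$$
The remainder is uniform in space, with a constant polynomial in $\|\sigma\|_{C^5}$ and $\|\varphi\|_{C^4}$.

Put $\tilde m=m(1+\sqrt h\,U)$. Since $\frac12\Delta U=\frac{c_3}6\partial_1^3\sigma$, there is a fixed exponent $C_1$ with
$$Qm-m=O(h^{3/2}N^{C_1}),\qquad Q\tilde m-\tilde m=O(h^2N^{C_1}).$$

Assume $\sqrt h\,N^{C_1}\le1$. The first estimate and positivity of $Q$ show that the operators $Q^k$, $k\le n$, are uniformly bounded on $L^\infty$. The second then gives $Q^n\tilde m-\tilde m=O(\sqrt h)$.

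By Theorem 1(a) and Lemma 1, the density of $X_n^h$ is bounded uniformly in $f$. Hence $|Q^n(mU)(0)|\lesssim\|U\|_{L^1}$, and
$$h^{-1/2}|Q^nm(0)-m(0)|\ge c|U(0)|-C\|U\|_{L^1}-C. \tag{21}$$

We now adapt the classical counterexample to endpoint regularity for Poisson's equation. Let $P$ be smooth, compactly supported in the open unit disc, and equal to the harmonic polynomial $x_1^3-3x_1x_2^2$ near $\{|x|\le1/2\}$. Put
$$F_L(x)=\epsilon_0\sum_{j=L}^{2L-1}8^{-j}P(2^jx).$$
The Laplacians of the summands have disjoint supports. So, for a small fixed $\epsilon_0$,
$$\|\Delta F_L\|_{C^1}\le\tfrac12,\qquad\|\Delta F_L\|_\infty\lesssim2^{-L},\qquad N\lesssim2^{8L},$$
$$\partial_1^3F_L(0)=6\epsilon_0L,\qquad\|\partial_1^3F_L\|_{L^1}\lesssim1.$$
Take $L=\lfloor c\log n\rfloor$ with $c$ small. Then (20) and (21) give $\mathcal I_h\gtrsim\sqrt h\log(1/h)$.

For the single example, choose $L_i\ge4^i$ and $n_i$ inductively. Given $L_1,\dots,L_i$, take $n_i>n_{i-1}$ so large that (21) applies to $F=\sum_{r\le i}2^{-r}F_{L_r}$. The left side of (21) is then at least $c2^i-C$.

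At fixed $n_i$, that left side depends continuously on $f$ in the uniform norm, by dominated convergence. Since $\|\Delta F_L\|_\infty\lesssim2^{-L}$, we may take all later $L_r$ so large that together they change it by at most $1$.

The series $f=\sum_{r\ge1}2^{-r}\Delta F_{L_r}$ converges in $C^1$, has compact support, and satisfies $\|f\|_{C^1}\le1/2$. For this $f$, (20) gives $\sqrt{n_i}\,\mathcal I_{1/n_i}\to\infty$. ∎

---

**Source.** [KMM] V. Konakov, S. Menozzi, S. Molchanov, *Explicit parametrix and local limit theorems for some degenerate diffusion processes*, arXiv, 2008. Theorem numbers and hypotheses refer to the version supplied.
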